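\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\dC{{\mathbb C}} \def\dR{{\mathbb R}} \def\dZ{{\mathbb Z}}
\def\dD{{\mathbb D}} \def\dT{{\mathbb T}} \def\dk{{\Bbbk}}
\def\cD{{\mathcal D}} \def\cO{{\mathcal O}} \def\cR{{\mathcal R}}
\def\U{{\rm U}} \def\SU{{\rm SU}} \def\SL{{\rm SL}} \def\St{{\rm St}}
\def\diag{{\rm diag}}

\begin{document}
\title[Paraunitary matrices in two variables]
{Elementary rotations and the factorization of paraunitary matrices in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Schur algorithm, a paraunitary matrix in one variable is a
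product of constant unitary matrices and delays. In two variables this
can fail for $2\times2$ matrices, and what happens for larger matrices
has been an open problem, both for filter banks and for quantum walks.
We prove that for every $n\ge4$ each $n\times n$ paraunitary Laurent
polynomial matrix in two variables, real or complex, is a finite product
of constant unitary matrices and delays. Equivalently, every translation
invariant quantum walk on $\dZ^2$ with at least four internal states is
a product of shifts and coins. No channels are added and the unit cell
is not enlarged. We first write the matrix as a product of elementary
rotations whose parameters are rational functions of the second
variable, and then remove the poles of the parameters one at a time.
The only size left undecided is $n=3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\dk$ is either $\dR$ or $\dC$, $\dD$ is the open unit disk,
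$\dT$ is the unit circle, and $e_1,\dots,e_n$ are the standard basis
columns. For a rational matrix function $X(z,w)$ with coefficients in
$\dk$ we put
\[
X^*(z,w)=\overline{X(1/\bar z,1/\bar w)}^{\,T}.
\]
If $B$ is a ring of rational functions closed under $*$, then $\U_n(B)$
is the group of $n\times n$ matrices $X$ over $B$ with $X^*X=I$, and
$\SU_n(B)$ is its subgroup of matrices with determinant $1$. A column
$u$ with $u^*u=1$ is a \textit{unit vector}. Let
\[
R=\dk[z^{\pm1},w^{\pm1}],\qquad
Z=\diag(z,1,\dots,1),\qquad W=\diag(w,1,\dots,1).
\]
A matrix $U$ is said to be
\begin{itemize}
\item \textit{paraunitary} if $U\in\U_n(R)$;
\item \textit{decomposable} if
\begin{equation}\label{DEC}
U=C_0T_1C_1\cdots T_NC_N,\qquad C_j\in\U_n(\dk),\quad
T_j\in\{Z^{\pm1},W^{\pm1}\}.
\end{equation}
\end{itemize}
Paraunitary matrices are the polyphase matrices of two-dimensional
orthogonal FIR filter banks with $n$ channels, and \eqref{DEC} is a
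cascade of rotations and delays. They are also the Fourier transforms of
the translation invariant unitary operators of finite range in
$\ell^2(\dZ^2;\dk^n)$, that is, of quantum walks. In that language $C_j$
is a coin and $T_j$ is a conditional shift.

In one variable every paraunitary matrix is decomposable \cite{Vai}.
Behind this fact is the algorithm of Schur \cite{Schur}, which builds a
lossless system from the \textit{elementary rotations}
\[
{\bf J}_\Gamma=\begin{bmatrix}\Gamma&(I-\Gamma\Gamma^*)^{1/2}\\
(I-\Gamma^*\Gamma)^{1/2}&-\Gamma^*\end{bmatrix}
\]
of its Schur parameters $\Gamma$. The CMV matrices \cite{CMV} are
products of two layers of such rotations. Arlinski\u{\i} \cite{Arl}
showed that this construction gives a conservative realization of every
operator-valued Schur function. The parameters may then be operators,
and each admissible choice of them again yields a unitary operator. For
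quantum walks on the line, factorizations are known even without
translation invariance \cite{GNVW}, \cite{CGW}.

The published results in two variables are of a different nature.
Venkataraman and Levy \cite{VL} and Park \cite{Park} found paraunitary
matrices of degree $(2,2)$ that do not split into factors of degree one.
A similar obstruction appears in bivariate quantum signal processing
\cite{NKKMG}. Delgosha and Fekri \cite{DF} applied the one-variable
algorithm with coefficients depending on the second variable, but the
factors obtained in this way need not be polynomial. Whether a
decomposition \eqref{DEC} exists for walks on higher-dimensional
lattices is asked in \cite[Section 3.5]{Far}; see also \cite{CGWW},
where decomposable walks are considered in connection with gauge fields.
We know of no published result which gives \eqref{DEC} for all
paraunitary matrices of some fixed size $n\ge2$. The corresponding
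question without unitarity was answered by Suslin \cite{Sus}: the group
$\SL_n(R)$ is generated by elementary matrices if $n\ge3$.

Our main result is a unitary counterpart of Suslin's theorem.

\begin{theorem}\label{MAIN}
Let $\dk=\dR$ or $\dC$ and let $n\ge4$. Then every paraunitary matrix
$U\in\U_n(\dk[z^{\pm1},w^{\pm1}])$ is decomposable.
\end{theorem}

This includes the four-channel filter banks of dyadic image
decompositions. The degrees of the factors in \eqref{DEC} are allowed to
cancel, and we obtain no bound for $N$. The theorem has consequences for
smaller sizes as well.

\begin{corollary}\label{COR}
Let $U\in\U_n(R)$, $n\ge2$.
\begin{enumerate}
\item If $n\le3$, then $U\oplus I_{4-n}$ is decomposable.
\item If the unit cell is doubled, so that $U$ becomes a $2n\times2n$
paraunitary matrix, then it is decomposable.
\item If $n\ge4$, then for some $a,b\ge0$ the matrix $z^aw^bU$ has a
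decomposition \eqref{DEC} with all $T_j\in\{Z,W\}$.
\end{enumerate}
\end{corollary}

For $n=1$ the conclusion of Theorem \ref{MAIN} is trivial. For $n=2$ it
is false, even though cancellation is allowed (Example \ref{EX}). We have
not been able to decide the case $n=3$.

The proof starts with rotations resembling those of \cite{Arl}. We regard $U$ as a
lossless function of $z$ whose coefficients are multiplication operators
in $w$. If $\Gamma$ is multiplication by a rational function $\alpha(w)$
and the defect operator is replaced by a rational spectral factor
$\beta$, then ${\bf J}_\Gamma$ becomes, up to diagonal unitary factors,
\begin{equation}\label{ROT}
\begin{bmatrix}\alpha&-\beta^*\\ \beta&\alpha^*\end{bmatrix},\qquad
\alpha^*\alpha+\beta^*\beta=1 .
\end{equation}
In Section \ref{SCHUR} we write $U$ as a product of such rotations and
powers of $z$. Its parameters have poles in $w$ which cancel only in the
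whole product. The parameters can be varied one at a time without losing
unitarity, and in Section \ref{APPR} we show that near a pole a rotation
can imitate any matrix of determinant one, in particular an elementary
matrix. In Section \ref{CONG} we prove that the errors of such
imitations are themselves products of rotations without that pole. This
is the main step, and it is where four channels are needed. In Section
\ref{POLES} we conclude that the relations between elementary matrices
hold for rotations modulo these errors, and use them to remove the pole.
Section \ref{REST} deals with the small sizes.

Several ideas come from the theory of arithmetic groups and from
algebraic $K$-theory. Lemma \ref{DENSE} is a strong approximation
theorem. The way stabilizers of vectors are used in Proposition
\ref{GEN} follows Kneser's work on the congruence subgroup problem
\cite{Kn}. Proposition \ref{DIL} is an analog of the conjugation lemmas
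for elementary groups in \cite{Sus}. Letting a Steinberg group act on an
auxiliary set is a device familiar from \cite{vdK} and \cite{Tul}. The
two results of $K$-theory that we need are stated as Theorems \ref{SUS}
and \ref{KTWO}.

\section{The Schur algorithm with rational parameters}\label{SCHUR}

Put $A=\dk[w^{\pm1}]$ and $K=\dk(w)$. An \textit{inner prime} is a monic
irreducible polynomial $p\in\dk[w]$, $p\ne w$, whose zeros lie in $\dD$.
Let $\cO_p$ be the $p$-adic completion of $\dk[w]$ and let $F_p\supset K$
be its field of fractions. For $\dk=\dC$ and $p=w-a$ these are
$\dC[[w-a]]$ and $\dC((w-a))$. A matrix is \textit{integral at $p$} if
its entries belong to $\cO_p$. The involution $*$ does not extend to
$F_p$; for $X$ over $K$, both $X$ and $X^*$ are viewed as matrices over
$F_p$. The Blaschke product
\[
b_p=\frac{p}{w^{\deg p}\,p^*}
\]
satisfies $b_p^*b_p=1$. It generates the maximal ideal of $\cO_p$ and is
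a unit of $\cO_q$ for each inner prime $q\ne p$. For a finite set $S$ of
inner primes let
\[
A_S=A[\,1/p,\ 1/p^*:\ p\in S\,].
\]
In particular $A_\emptyset=A$.

\begin{lemma}\label{BASIC}
\begin{enumerate}
\item Every subspace of $K^n$ has an orthonormal basis.
\item A unit vector $u\in K^n$ lies in $A_S^n$ if and only if $u$ and
$u^*$ are integral at all inner primes $q\notin S$.
\item A matrix $\gamma\in\SU_n(K)$ lies in $\SU_n(A_S)$ if and only if
it is integral at all inner primes $q\notin S$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $0\ne x\in K^n$, then $x^*x$ is a nonzero rational function which is
nonnegative on $\dT$. By the Fej\'er--Riesz theorem $x^*x=f^*f$ with
$f\in K$; for $\dk=\dR$ the factor can be taken with real coefficients.
So the Gram--Schmidt process can be carried out over $K$, which gives
(1). A unit vector is bounded on $\dT$ and hence has no poles there. Its
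poles outside the closed disk are the reflections of the poles of $u^*$
inside. This gives (2). For (3), apply (2) to the columns of $\gamma$ and
note that $\gamma^*=\gamma^{-1}$ is integral wherever $\gamma$ is.
\end{proof}

For $i\ne j$ let $H_{ij}(B)\subset\SU_n(B)$ be the group of matrices
which act as \eqref{ROT}, with $\alpha,\beta\in B$, in the coordinates
$i,j$ and fix the other basis vectors. It is a copy of $\SU_2(B)$.

\begin{proposition}\label{ALG}
Let $L=\dk$ or $L=K$, and let $\zeta$ be an indeterminate with
$\zeta^*=\zeta^{-1}$.
\begin{enumerate}
\item The group $\U_n(L[\zeta^{\pm1}])$ is generated by $\U_n(L)$ and
$\diag(\zeta,1,\dots,1)$.
\item The group $\SU_n(L[\zeta^{\pm1}])$ is generated by the matrices
$DhD^{-1}$, where $h\in H_{ij}(L)$ and $D$ is diagonal with powers of
$\zeta$ as entries.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) After multiplication by a power of $\zeta$, a given $U$ is a
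polynomial in $\zeta$, and $\det U=c\zeta^m$ with $c\in L$, $m\ge0$. If
$m=0$, then $U^*=U^{-1}$ is a polynomial both in $\zeta^{-1}$ and in
$\zeta$, so $U\in\U_n(L)$. If $m>0$, then $U(0)$ is singular. By Lemma
\ref{BASIC} there is $\gamma\in\U_n(L)$ whose first column $x$ satisfies
$x^*U(0)=0$. Then $\diag(\zeta^{-1},1,\dots,1)\gamma^*U$ is a polynomial
whose determinant has degree $m-1$. Use induction on $m$.

(2) Let $G$ be the group generated by the indicated matrices. It is
normalized by all diagonal matrices in $\U_n(L[\zeta^{\pm1}])$. Since
every nonzero vector in $L^2$ can be normalized, Givens elimination shows
that $\U_n(L)$ is generated by the groups $H_{ij}(L)$ and diagonal
matrices. So by (1) each $U$ is an element of $G$ times a diagonal
matrix. If $\det U=1$, the diagonal factor is a product of blocks
\[
\begin{bmatrix}c\zeta^m&0\\0&c^*\zeta^{-m}\end{bmatrix}=
\begin{bmatrix}0&c\zeta^m\\-c^*\zeta^{-m}&0\end{bmatrix}
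\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad c\in L,\ c^*c=1,
\]
and these belong to $G$.
\end{proof}

Let $\cD$ be the group of matrices $D=\diag(D_1,\dots,D_n)$ whose
diagonal entries are powers of $z$. Define
\[
E(A_S)=\bigl\langle DhD^{-1}:\ D\in\cD,\ h\in H_{ij}(A_S),\ i\ne j\bigr\rangle
\subset\SU_n(A_S[z^{\pm1}]).
\]
We will often use that for $h\in H_{ij}(K)$ the matrix $DhD^{-1}$ depends
on $D$ only through the ratio $D_i/D_j$.

\begin{corollary}\label{START}
Every $U\in\SU_n(R)$ belongs to $E(A_S)$ for some finite $S$. Every
element of $E(A)$ is decomposable.
\end{corollary}
\begin{proof}
For the first statement use Proposition \ref{ALG}(2) with $L=K$,
$\zeta=z$, and let $S$ contain the inner primes at which one of the
rotations is not integral. For the second use Proposition \ref{ALG}(1)
with $L=\dk$, $\zeta=w$.
\end{proof}

It remains to get rid of the set $S$.

\section{Approximation of rotations at the poles}\label{APPR}

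All matrix groups over $F_p$ carry the $p$-adic topology.

\begin{lemma}\label{DENSE}
Let $m\ge2$ and let $S$ be a finite set of inner primes. Then $\SU_m(A)$
is dense in $\prod_{q\in S}\SL_m(\cO_q)$, and $\SU_m(A_S)$ is dense in
$\prod_{q\in S}\SL_m(F_q)$.
\end{lemma}
\begin{proof}
Let $f=\prod_{q\in S}q^k$. The real Lie group $G=\SL_m(A/fA)$ is
generated by elementary matrices and is therefore connected. We have to
show that the image $G'$ of $\SU_m(A)$ is all of $G$. Let $\mathfrak v$
be the real span of the generators of the one-parameter subgroups of $G$
that lie in $G'$. Denote the matrix units by $E_{ij}$. The matrices
\[
X=cw^lE_{ij}-\bar cw^{-l}E_{ji},\qquad c\in\dk,\ l\in\dZ,\ i\ne j,
\]
satisfy $\exp(tX)\in H_{ij}(A)$ for real $t$. Hence $\mathfrak v$
contains the image of $\varphi E_{ij}-\varphi^*E_{ji}$ for every
$\varphi\in A$. Since $f$ and $f^*$ are coprime in $A$, the residues of
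$\varphi$ and $\varphi^*$ modulo $f$ can be prescribed independently. So
$\mathfrak v$ contains all off-diagonal matrices over $A/fA$. The space
$\mathfrak v$ is invariant under conjugation by $G'$, hence closed under
commutators, and therefore it is the whole Lie algebra of $G$. By the
inverse function theorem $G'$ contains a neighborhood of the identity.
Thus $G'=G$.

The closure of $\SU_m(A_S)$ is a group. It contains
$\prod\SL_m(\cO_q)$ and all diagonal matrices of determinant $1$ whose
entries are products of powers of the $b_q$, $q\in S$. By the Smith
normal form these generate $\prod\SL_m(F_q)$.
\end{proof}

\begin{corollary}\label{GIV}
The group $\SU_n(A_S)$ is generated by the groups $H_{ij}(A_S)$.
Consequently $D\,\SU_n(A_S)D^{-1}\subset E(A_S)$ for all $D\in\cD$.
\end{corollary}
\begin{proof}
For $S=\emptyset$ this follows from Proposition \ref{ALG}(2) with
$L=\dk$, $\zeta=w$. In general, write $\gamma\in\SU_n(A_S)$ as a product
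of elementary matrices over $\prod_{q\in S}F_q$. Using Lemma \ref{DENSE}
with $m=2$, approximate each factor by an element of some $H_{ij}(A_S)$.
If the approximations are close enough, their product $\gamma'$ is such
that $\gamma'^{-1}\gamma$ is integral at all $q\in S$. Then
$\gamma'^{-1}\gamma\in\SU_n(A)$ by Lemma \ref{BASIC}.
\end{proof}

We need two statements about unit vectors. Both rest on the following
remark. Let $m\ge2$, and let a column $c$ and a row $r$ of length $m$
over a field or a local ring satisfy $rc=1$. Then there is $g\in\SL_m$
over that ring with
\begin{equation}\label{CR}
ge_1=c,\qquad e_1^Tg^{-1}=r .
\end{equation}
Indeed, take $c$ followed by a basis of $\ker r$, and rescale the last
column.

\begin{lemma}\label{PERP}
Let $m\ge3$, $0\ne x\in K^m$, and let $p$ be an inner prime. Suppose a
column $c$ and a row $r$ over $\cO_p$ satisfy
\begin{equation}\label{LOC}
x^*c=0,\qquad rx=0,\qquad rc=1.
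\end{equation}
Then for every $k\ge1$ there is a unit vector $u\in A^m$ such that
$x^*u=0$ and $u\equiv c$, $u^*\equiv r\pmod{p^k}$.
\end{lemma}
\begin{proof}
First, \eqref{LOC} has a solution $(c_q,r_q)$ over $\cO_q$ for every
inner prime $q$. The columns killed by $x^*$ and the rows killing $x$
form direct summands of rank $m-1$. Their reductions modulo $q$ are
hyperplanes in two mutually dual spaces. The annihilator of a hyperplane
is a line and $m-1\ge2$, so some product $r_qc_q$ is a unit, and we can
normalize it to $1$. At $p$ we take $(c_p,r_p)=(c,r)$.

Let the columns of the $m\times(m-1)$ matrix $Q$ be an orthonormal basis
of $x^\perp\subset K^m$. Then $QQ^*=I-x(x^*x)^{-1}x^*$, so
$c_q=QQ^*c_q$ and $r_q=r_qQQ^*$. Apply \eqref{CR} to $Q^*c_q$ and $r_qQ$.
We obtain $g_q\in\SL_{m-1}(F_q)$ with
\[
c_q=Qg_qe_1,\qquad r_q=e_1^Tg_q^{-1}Q^* .
\]
Let $S$ consist of $p$ and the inner primes at which $Q$ or $Q^*$ is not
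integral. By Lemma \ref{DENSE} choose $\gamma\in\SU_{m-1}(A_S)$ close to
$g_q$ for all $q\in S$, and put $u=Q\gamma e_1$. This is a unit vector
orthogonal to $x$, and $u^*=e_1^T\gamma^{-1}Q^*$. The pair $(u,u^*)$ is
integral outside $S$ and is close to $(c_q,r_q)$ at each $q\in S$. Hence
$u\in A^m$ by Lemma \ref{BASIC}, and the congruences hold.
\end{proof}

\begin{lemma}\label{COMPL}
Let $m\ge3$, $k\ge1$, and let $p\notin S$ be an inner prime. Let
$u\in A_S^m$ be a unit vector with $u\equiv e_1$,
$u^*\equiv e_1^T\pmod{p^k}$. Then $u=\gamma e_1$ for some
$\gamma\in\SU_m(A_S)$ with $\gamma\equiv I\pmod{p^k}$.
\end{lemma}
\begin{proof}
By Lemma \ref{BASIC} there is $\gamma_0\in\SU_m(K)$ with $\gamma_0e_1=u$.
Let $S'$ consist of $p$ and the inner primes outside $S$ at which
$\gamma_0$ is not integral. For $q\in S'$ choose $g_q\in\SL_m(\cO_q)$
satisfying \eqref{CR} with $c=u$, $r=u^*$. At $p$ we use the basis
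$(I-uu^*)e_j$, $j\ge2$, of $\ker u^*$, which gives
$g_p\equiv I\pmod{p^k}$. The matrix $\gamma_0^{-1}g_q$ fixes the column
$e_1$ and the row $e_1^T$. So it equals $1\oplus\delta_q$ with
$\delta_q\in\SL_{m-1}(F_q)$. Choose $\delta\in\SU_{m-1}(A_{S'})$ close to
all the $\delta_q$. Then $\gamma=\gamma_0(1\oplus\delta)$ is close to
$g_q$ for $q\in S'$ and is integral outside $S\cup S'$. It has the
required properties.
\end{proof}

\section{Congruence subgroups (the case of at least four channels)}\label{CONG}

In this section and the next one $n\ge4$. We fix a finite set $S$ of
inner primes and an inner prime $p\notin S$, and we write
\[
B=A_S,\qquad B'=A_{S\cup\{p\}},\qquad \cO=\cO_p,\qquad F=F_p .
\]
By Lemma \ref{BASIC}, an element of $\SU_n(B')$ which is integral at $p$
belongs to $\SU_n(B)$. For $k\ge1$ define
\[
\begin{split}
G(k)&=\{\gamma\in\SU_n(B'):\ \gamma-I\ \text{has entries in}\ p^k\cO\}
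\subset\SU_n(B),\\
N(k)&=\bigl\langle D\gamma D^{-1}:\ D\in\cD,\ \gamma\in G(k)\bigr\rangle .
\end{split}
\]
Corollary \ref{GIV} shows that $N(k)\subset E(B)$.

\begin{proposition}\label{GEN}
Let $i\ne j$. For every $k\ge1$ there is $k'$ such that each
$\gamma\in G(k')$ is a product of four elements of $G(k)$, each of which
fixes $e_i$ or $e_j$.
\end{proposition}
\begin{proof}
We may assume $i=1$, $j=2$. By Lemma \ref{DENSE} there is
$h\in H_{13}(A)\cap G(k)$ with $h_{31}\ne0$. It fixes $e_2$. For
$\gamma\in G(k')$ put $x=h\gamma e_1$, so that
$x^*=e_1^T\gamma^{-1}h^{-1}$. As $k'\to\infty$ we have in $F$, uniformly
in $\gamma$,
\[
x_2\to0,\qquad x_2^*\to0,\qquad x_3\to h_{31}\ne0,\qquad
x_3^*\to h_{31}^*\ne0 .
\]
Fix $k'\ge k$ so large that always $x_3\ne0$ and both $s=x_2/x_3$ and
$s^*$ lie in $p^k\cO$. The column and the row
\[
c=(1+s^*s)^{-1}(e_2-s^*e_3),\qquad r=e_2^T-se_3^T
\]
satisfy \eqref{LOC} and are congruent to $e_2$ and $e_2^T$ modulo $p^k$.
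Apply Lemma \ref{PERP} in the $n-1\ge3$ coordinates $2,\dots,n$ to the
vector $(x_2,\dots,x_n)^T$. It gives a unit vector $u\in A^n$ with
\[
u_1=0,\qquad x^*u=0,\qquad u\equiv e_2,\quad u^*\equiv e_2^T\pmod{p^k}.
\]
By Lemma \ref{COMPL} in the same coordinates, there is $g\in G(k)$ with
$ge_1=e_1$ and $ge_2=u$.

The unit vector $y=g^{-1}x$ has $y_2=u^*x=0$. It is the first column of
$g^{-1}h\gamma\in G(k)$, so $y\equiv e_1$ and $y^*\equiv e_1^T$ modulo
$p^k$. Lemma \ref{COMPL} in the coordinates $1,3,\dots,n$ gives
$h'\in G(k)$ with $h'e_2=e_2$ and $h'e_1=y$. Finally,
$g'=h'^{-1}g^{-1}h\gamma$ belongs to $G(k)$ and fixes $e_1$, and
$\gamma=h^{-1}gh'g'$.
\end{proof}

\begin{proposition}\label{DIL}
For every $g\in E(B')$ and every $k\ge1$ there is $k'$ such that
$gN(k')g^{-1}\subset N(k)$.
\end{proposition}
\begin{proof}
The property is inherited by products, and the set of generators of
$E(B')$ is closed under inversion. So let $g=D_0hD_0^{-1}$ with
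$D_0\in\cD$ and $h\in H_{ij}(B')$. Choose $k_1$ such that
$hG(k_1)h^{-1}\subset G(k)$. Let $k'$ correspond to $k_1$ by Proposition
\ref{GEN}. Then $N(k')$ lies in the group generated by the matrices
$D\gamma D^{-1}$, where $D\in\cD$ and $\gamma\in G(k_1)$ fixes $e_i$ or
$e_j$.

Consider one of them, say with $\gamma e_i=e_i$. Since $\gamma$ is
unitary, it also fixes the row $e_i^T$. Therefore $D\gamma D^{-1}$ does
not depend on the entry $D_i$. Change this entry so that $D_i/D_j$ equals
the corresponding ratio for $D_0$. Then $g=DhD^{-1}$, and
\[
g\,(D\gamma D^{-1})\,g^{-1}=D\,(h\gamma h^{-1})\,D^{-1}\in N(k).
\qedhere
\]
\end{proof}

\section{Removal of the poles}\label{POLES}

\subsection{Elementary matrices and their relations}
Let $\cR$ be a commutative ring. The \textit{Steinberg group}
$\St_n(\cR)$ has generators $x_{ij}(r)$, where $i\ne j$, $r\in\cR$, and
relations
\begin{equation}\label{STREL}
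\begin{array}{l}
x_{ij}(r)x_{ij}(s)=x_{ij}(r+s),\\[2pt]
[x_{ij}(r),x_{jl}(s)]=x_{il}(rs)\quad (i\ne l),\\[2pt]
[x_{ij}(r),x_{kl}(s)]=1\quad (j\ne k,\ i\ne l).
\end{array}
\end{equation}
There is a homomorphism $\pi:\St_n(\cR)\to\SL_n(\cR)$ that sends
$x_{ij}(r)$ to the elementary matrix $e_{ij}(r)=I+rE_{ij}$. For units
$u,v$ of $\cR$ put
\[
\begin{array}{l}
\sigma_{ij}(u)=x_{ij}(u)x_{ji}(-u^{-1})x_{ij}(u),\qquad
\eta_{ij}(u)=\sigma_{ij}(u)\sigma_{ij}(-1),\\[2pt]
\{u,v\}=[\eta_{12}(u),\eta_{13}(v)] .
\end{array}
\]
The matrix $\pi(\eta_{ij}(u))$ is diagonal, with $u$ and $u^{-1}$ in the
places $i$ and $j$. The \textit{symbols} $\{u,v\}$ lie in $\ker\pi$ and
are multiplicative in each argument \cite[\S\S8, 9]{Mil}.

\begin{theorem}\label{SUS}
\cite[\S7]{Sus}. For $n\ge3$ the group $\SL_n(\dk[z^{\pm1},w^{\pm1}])$ is
generated by elementary matrices.
\end{theorem}

\begin{theorem}\label{KTWO}
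Let $F$ be a field and $n\ge4$. The kernel of $\pi$ on
$\St_n(F[z^{\pm1}])$ is generated by the symbols $\{c,c'\}$ and
$\{c,z\}$, where $c,c'\in F^\times$.
\end{theorem}

Theorem \ref{KTWO} combines three standard results. By van der Kallen's
stability theorem \cite{vdK}, for a commutative noetherian ring $\cR$ of
dimension $d$ and $n\ge d+3$ the kernel of $\pi$ maps isomorphically onto
$K_2(\cR)$; here $d=1$. By Quillen's fundamental theorem,
$K_2(F[z^{\pm1}])=K_2(F)\oplus\{F^\times,z\}$ (see \cite{Qui} and
\cite[Chapter V]{Wei}). Finally, $K_2(F)$ is generated by symbols
\cite[\S9]{Mil}.

\subsection{An action of the Steinberg group}
We keep the notation of Section \ref{CONG}. Let
\[
\Omega=E(B')/E(B)
\]
be the set of left cosets, and let $\omega_0$ be the coset of the
identity. The group $E(B')$ acts on $\Omega$ by left multiplication. By
Proposition \ref{DIL}, for $g\in E(B')$ and large $k$ we have
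$g^{-1}N(k)g\subset N(1)\subset E(B)$. In other words,
\begin{equation}\label{SMOOTH}
\text{every }\omega\in\Omega\text{ is fixed by }N(k)\text{ for all large }k .
\end{equation}

Fix $D\in\cD$. By Corollary \ref{GIV}, the group $\SU_n(B')$ acts on
$\Omega$ through $\gamma\mapsto D\gamma D^{-1}$. By Lemma \ref{DENSE} it
is dense in $\SL_n(F)$. For $g\in\SL_n(F)$ and $\omega\in\Omega$ put
\[
\rho_D(g)\,\omega=D\gamma D^{-1}\omega,\qquad
\gamma\in\SU_n(B')\ \text{sufficiently close to}\ g .
\]
If $\gamma_1$ and $\gamma_2$ are both close to $g$, then
$\gamma_1^{-1}\gamma_2\in G(k)$ with $k$ large. So by \eqref{SMOOTH} the
definition is independent of $\gamma$. Since a product of close
approximations is a close approximation of the product, $\rho_D$ is an
action of $\SL_n(F)$ on $\Omega$. It extends the given action of
$\SU_n(B')$.

\begin{proposition}\label{ACT}
There is an action of $\St_n(F[z^{\pm1}])$ on $\Omega$ in which
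$x_{ij}(cz^m)$, $c\in F$, acts as $\rho_D(e_{ij}(c))$ for every $D\in\cD$
with $D_i/D_j=z^m$. If $r\in\cO[z^{\pm1}]$, then $x_{ij}(r)$ fixes
$\omega_0$.
\end{proposition}
\begin{proof}
By Lemma \ref{DENSE} for $2\times2$ matrices, $e_{ij}(c)$ is a limit of
rotations $h\in H_{ij}(B')$. For these $DhD^{-1}$ depends only on
$D_i/D_j$. Hence
\[
X_{ij}(cz^m)=\rho_D(e_{ij}(c)),\qquad D_i/D_j=z^m,
\]
is a well defined permutation of $\Omega$. It is additive in $c$. If
$c\in\cO$, the rotations close to $e_{ij}(c)$ lie in $H_{ij}(B)$, so
$X_{ij}(cz^m)$ fixes $\omega_0$.

Suppose that $\{i,j\}\ne\{k,l\}$. Then the ratios $D_i/D_j$ and $D_k/D_l$
can be prescribed simultaneously by a single $D\in\cD$. Since $\rho_D$ is
an action of $\SL_n(F)$, the commutator relations in \eqref{STREL} hold
for $X_{ij}(cz^m)$ and $X_{kl}(c'z^{m'})$. It remains to consider two
elements with the same pair $(i,j)$. Take $l\ne i,j$. Then
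\[
X_{ij}(cz^m)=[X_{il}(cz^m),X_{lj}(1)],
\]
and $X_{ij}(c'z^{m'})$ commutes with both entries of this commutator.
Hence it commutes with $X_{ij}(cz^m)$.

We can now define $X_{ij}(\sum_mc_mz^m)=\prod_mX_{ij}(c_mz^m)$. The first
and third relations in \eqref{STREL} are clear. The second one extends
from monomials to their sums, because each $X_{il}(\cdot)$ commutes with
all $X_{ij}(\cdot)$ and $X_{jl}(\cdot)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{REMOVE}
Let $n\ge4$. If $U\in\SU_n(R)$ belongs to $E(B')$, then it belongs to
$E(B)$.
\end{theorem}
\begin{proof}
Call $s\in\St_n(F[z^{\pm1}])$ \textit{compatible} if $\pi(s)\in E(B')$
and $s$ acts on $\Omega$ as left multiplication by $\pi(s)$. The
compatible elements form a subgroup. For $D\in\cD$ consider the
homomorphism
\[
\iota_D:\St_n(F)\to\St_n(F[z^{\pm1}]),\qquad
x_{ij}(c)\mapsto x_{ij}(cD_i/D_j).
\]
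Checking on generators, we see that $\pi(\iota_D(t))=D\pi(t)D^{-1}$ and
that $\iota_D(t)$ acts as $\rho_D(\pi(t))$. Therefore
\begin{equation}\label{COMP}
\iota_D(t)\ \text{is compatible whenever}\ \pi(t)\in\SU_n(B').
\end{equation}
Since $\pi$ maps $\St_n(F)$ onto $\SL_n(F)$, each generator of $E(B')$
has a compatible preimage. Hence $U=\pi(s)$ for some compatible $s$.

Next we show that $\ker\pi$ fixes $\omega_0$. Every $c\in F^\times$ has
the form $c_0b_p^{\,m}$ with $c_0\in\cO^\times$. By Theorem \ref{KTWO} it
is enough to consider three kinds of symbols.
\begin{itemize}
\item A symbol $\{c,c'\}$ with $c,c'\in F^\times$ is compatible by
\eqref{COMP} with $D=I$. Its matrix is $I$, so it acts trivially.
\item A symbol $\{c_0,z\}$ with $c_0\in\cO^\times$ is a product of
generators $x_{ij}(r)$ with $r\in\cO[z^{\pm1}]$. It fixes $\omega_0$ by
Proposition \ref{ACT}.
\item Consider $\{b_p,z\}=[\eta_{12}(b_p),\eta_{13}(z)]$. The matrix of
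$\eta_{12}(b_p)$ is $\diag(b_p,b_p^{-1},1,\dots,1)\in\SU_n(B')$, so this
element is compatible. The element
\[
\eta_{13}(z)=\iota_Z(\sigma_{13}(1))\;\iota_I(\sigma_{13}(-1))
\]
is compatible too, because $\pi(\sigma_{13}(\pm1))\in\SU_n(\dk)$. Thus
$\{b_p,z\}$ is compatible, and it acts trivially.
\end{itemize}

By Theorem \ref{SUS}, $U$ is a product of elementary matrices over
$R\subset\cO[z^{\pm1}]$. So $U=\pi(s_0)$, where $s_0$ is a product of
generators $x_{ij}(r)$ with $r\in\cO[z^{\pm1}]$, and $s_0$ fixes
$\omega_0$. Since $s_0^{-1}s\in\ker\pi$, the element $s$ fixes $\omega_0$
as well. As $s$ is compatible, $U\omega_0=\omega_0$. This means that
$U\in E(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
The determinant of $U$ is a unit of $R$ of modulus one on $\dT^2$, so it
equals $cz^aw^b$ with $|c|=1$. Multiplying $U$ by the decomposable matrix
$\diag(\bar cz^{-a}w^{-b},1,\dots,1)$, we may assume that
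$U\in\SU_n(R)$. By Corollary \ref{START}, $U\in E(A_S)$ for a finite set
$S$. Theorem \ref{REMOVE} removes the primes from $S$ one after another.
Hence $U\in E(A)$, and $U$ is decomposable by Corollary \ref{START}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
Statements (1) and (2) are Theorem \ref{MAIN} for the sizes $4$ and $2n$.
For (3), note that $zZ^{-1}=\diag(1,z,\dots,z)$ is a product of copies of
$Z$ and permutation matrices, and similarly for $wW^{-1}$.
\end{proof}

\section{Two and three channels (the remaining cases)}\label{REST}

Two-channel matrices that do not split into factors of degree one are
known \cite{VL}, \cite{Park}, \cite{NKKMG}. For completeness we give an
explicit one, together with a proof that cancellation does not help.

\begin{proposition}\label{TWO}
Let $U\in\U_2(R)$ be decomposable, and suppose that the coefficient of
the highest power of $z$ in $U$ is a singular matrix. Then the range of
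this coefficient in $K^2$ is spanned by a unit vector from $A^2$.
\end{proposition}
\begin{proof}
For a unit vector $u\in A^2$ put $V_u=I+(z-1)uu^*$. Then $Z=V_{e_1}$,
$Z^{-1}=z^{-1}V_{e_2}$, and $\gamma V_u=V_{\gamma u}\gamma$ for
$\gamma\in\U_2(A)$. So \eqref{DEC} can be rewritten as
\[
U=z^mV_{u_1}\cdots V_{u_N}\gamma,\qquad\gamma\in\U_2(A).
\]
Take such a representation with the least $N$. The hypothesis excludes
$N=0$. If $u_j^*u_{j+1}=0$, then $V_{u_j}V_{u_{j+1}}=zI$, contrary to
minimality. Therefore the coefficient of $z^{m+N}$,
\[
u_1(u_1^*u_2)\cdots(u_{N-1}^*u_N)u_N^*\gamma ,
\]
is nonzero, and its range is spanned by $u_1$.
\end{proof}

\begin{example}\label{EX}
{\bf A real paraunitary $2\times2$ matrix which is not decomposable.}
Let
\[
y_0=\frac15\begin{bmatrix}-2w&-\sqrt{21}\\ \sqrt{21}&-2w^{-1}\end{bmatrix},
\qquad
\delta=\frac1{\sqrt2}\begin{bmatrix}b&-b\\1&1\end{bmatrix},\qquad
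b=\frac{2w-1}{2-w},
\]
and put
\[
U=\delta\,Z\,y_0^3\,Z^{-1}\,\delta^{-1}.
\]
All the factors are unitary on $\dT^2$. The rotation $y_0$ has trace
$t=-\frac25(w+w^{-1})$, and $y_0^3=(t^2-1)y_0-tI$ by the Cayley--Hamilton
theorem. At $w=1/2$ and at $w=2$ we have $t=-1$, so that $y_0^3=I$. The
only poles of $\delta$ and $\delta^{-1}$ are simple ones, at $w=2$ and at
$w=1/2$ respectively. Hence
$U-I=\delta Z(y_0^3-I)Z^{-1}\delta^{-1}$ is a Laurent polynomial, and $U$
is paraunitary.

The highest coefficient of $U$ in $z$ is a nonzero multiple of
$\delta e_1e_2^T\delta^{-1}$. Its range is spanned by
$v=(2w-1,\,2-w)^T$. The entries of $v$ are coprime in $A$, so a vector of
$A^2$ in this range has the form $fv$ with $f\in A$. Then
\[
(fv)^*(fv)=2f^*f\,(2w-1)(2w^{-1}-1)\ne1,
\]
since $2w-1$ is not a unit of $A$. By Proposition \ref{TWO}, $U$ is not
decomposable, even with complex coins. By Theorem \ref{MAIN},
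$U\oplus I_2$ is decomposable with real coins.
\end{example}

\begin{remark}
For $n=3$ our argument breaks down in Proposition \ref{GEN}. There we
need a polynomial unit vector orthogonal to two given vectors. In $K^3$
their orthogonal complement is a line, which in general contains no such
vector. We do not know whether every $3\times3$ paraunitary matrix in two
variables is decomposable. By Corollary \ref{COR}, one extra channel
always suffices.
\end{remark}

\end{document}
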